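\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\cls#1{\overline{#1}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}

\begin{document}

\title[Entailment Among Association Rules]{Entailment Among Association Rules: A Short Proof of the Two-Premise Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An association rule holds in a dataset when the observed conditional probability of its consequent, given its antecedent, reaches a fixed threshold. Balc\'azar determined exactly when two such rules entail a third in the presence of exact implications. His proof builds a separate counterexample for each way in which his conditions may fail, and a later proof by Atserias, Balc\'azar, and Piceno relies on linear programming duality. We give a short proof that needs neither. All the necessary conditions come from one lemma, which is proved by adding transactions to a dataset. The argument covers every real threshold in the range of the theorem. It also yields the characterization of redundancy on which the minimum-size bases rest, and the known results for many premises at low and high thresholds.
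\end{abstract}

\maketitle

\section{Introduction}

Association rules \cite{AIS}, also studied as partial implications \cite{Lux}, are implications that tolerate exceptions. The rule $X\to Y$ holds at threshold $\gamma$ if $Y$ is present in at least a fraction $\gamma$ of the transactions containing $X$. A dataset tends to satisfy a great many rules, so one wants to know which of them follow from others.

Redundancy with respect to a single rule was considered in \cite{AgYu} and \cite{Krysz}, and with a separate role for exact implications in \cite{Zaki}. Balc\'azar \cite{Bal} identified these notions with logical entailment and obtained bases of minimum size for them. He also found that two premises can achieve more than one. For instance, if $\gamma\geq1/2$, then $A\to BC$ and $A\to BD$ together entail $ACD\to B$, although neither does so alone. The main theorem of \cite[Section~5]{Bal} describes all such entailments through seven inclusions among itemsets and their closures. That theorem is our subject.

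We know of two earlier proofs, and in both the effort goes into the necessity of the inclusions. The original one writes $\gamma$ as a fraction $m/n$ and distinguishes five cases, each with its own counterexample and its own estimates. The other is due to Atserias and Balc\'azar \cite{AB}, and was extended to cover background implications by Atserias, Balc\'azar, and Piceno \cite{ABP}. It applies to any number of premises. Using linear programming duality, in a form that goes back to Paris and Simmonds \cite{PS}, it attaches a multiplier to each premise. It then establishes a series of properties of the multipliers and deduces the inclusions from them.

The proof given here starts from a different observation. If no premise can be spared, then dropping any one of them leaves a counterexample, so counterexamples need not be designed from scratch. It must be impossible to restore the dropped premise, keeping the others, without also restoring the conclusion. Lemma~\ref{repair} makes this precise, and the seven inclusions follow by applying it to one transaction at a time.

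Section~\ref{proper} contains the whole proof, which uses no external result. Section~\ref{further} is not needed for the theorem; it shows that neighboring results of \cite{Bal} and \cite{ABP} come at little extra cost. We claim novelty only for the necessity argument. The weights on transactions, their terminology, the passage to a minimal set of premises, and the inequality used for sufficiency all follow \cite{AB,ABP}.

\section{Preliminaries}

We fix a finite set $\U$ of items. Its subsets are \emph{itemsets}, and $XY$ stands for $X\cup Y$. A \emph{dataset} is a finite multiset of itemsets, its \emph{transactions}. The \emph{support} $s(X)$ counts the transactions that include $X$. The \emph{confidence} of a rule $X\to Y$ is $s(XY)/s(X)$, or $1$ if $s(X)=0$. We also fix a real number $\gamma\in(0,1)$, and say that a rule \emph{holds} in a dataset if its confidence is at least $\gamma$.

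Let $\B$ be any set of implications $X\Rightarrow Y$, possibly empty. An itemset $Z$ is \emph{closed} if $X\subseteq Z$ implies $Y\subseteq Z$ for each of them. The set $\U$ is closed, and so are intersections of closed sets. Hence every $X$ has a least closed superset $\cls X$, and a closed set includes $X$ exactly when it includes $\cls X$. The implications in $\B$ have confidence~$1$ in a dataset if and only if all its transactions are closed. \emph{From now on, all datasets consist of closed sets.} In particular, $s(X)=s(\cls X)$.

We write $r_i$ for the rule $X_i\to Y_i$. The \emph{conclusion} is $r_0$, and the \emph{premises} are $r_1,\dots,r_k$.

\begin{defi}[\cite{Bal}]
The premises \emph{entail} $r_0$, written $\B,\{r_1,\dots,r_k\}\models_\gamma r_0$, if $r_0$ holds in every dataset in which they all hold. The entailment is \emph{proper} if no proper subset of the premises entails $r_0$. The rule $r_0$ is \emph{redundant} with respect to $r_1$, written $\B,\{r_1\}\models r_0$, if in every dataset its confidence is at least that of $r_1$.
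\end{defi}

Call $r_0$ \emph{trivial} if $Y_0\subseteq\cls{X_0}$. A trivial rule holds in every dataset, whereas a nontrivial $r_0$ fails in the dataset whose only transaction is $\cls{X_0}$. So the rules entailed by no premises are exactly the trivial ones.

Put $\rho=\gamma/(1-\gamma)>0$. The \emph{weight} of a closed set $Z$ for the rule $r_i$ is
\[
w_i(Z)=
\begin{cases}
1 & \text{if $X_iY_i\subseteq Z$ \ ($Z$ \emph{witnesses} $r_i$),}\\
0 & \text{if $X_i\not\subseteq Z$,}\\
-\rho & \text{if $X_i\subseteq Z$ and $Y_i\not\subseteq Z$ \ ($Z$ \emph{violates} $r_i$).}
\end{cases}
\]
The weight $w_i(\D)$ of a dataset is the sum of the weights of its transactions. Since $(1-\gamma)\,w_i(\D)=s(X_iY_i)-\gamma\,s(X_i)$, we have
\[
r_i\text{ holds in }\D\quad\text{if and only if}\quad w_i(\D)\geq0 .
\]
Note that $w_i(\U)=1$ for every rule.

\section{Proper Entailment}\label{proper}

Our one construction shows that, in a proper entailment, data that do not favor the conclusion cannot treat one premise better than the conclusion unless they treat another one worse.

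\begin{lem}\label{repair}
Assume that $r_1,\dots,r_k$ properly entail $r_0$. Let $\E$ be a dataset such that $w_0(\E)\leq0$ and $w_0(\E)\leq w_i(\E)$ for all $i$. Then $w_i(\E)=w_0(\E)$ for all $i$.
\end{lem}

\begin{proof}
Let $d_i=w_i(\E)-w_0(\E)\geq0$, and suppose that $d_j>0$. By properness, there is a dataset $\D$ in which $r_0$ fails and all the premises other than $r_j$ hold. Replacing $\D$ by several copies of itself, we may assume $w_0(\D)\leq-1$.

Add to $\D$ a number $N$ of copies of $\E$ and $\lceil -Nw_0(\E)\rceil\geq0$ copies of the transaction $\U$. For $i=0,\dots,k$, the weight for $r_i$ becomes
\[
w_i(\D)+Nd_i+\delta,
\qquad\text{where }\ \delta=Nw_0(\E)+\lceil -Nw_0(\E)\rceil\in[0,1).
\]
As $d_0=0$, the conclusion still fails. The premises other than $r_j$ still hold, and for large $N$ so does $r_j$. This contradicts the entailment.
\end{proof}

We now take $\E$ to be a single transaction.

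\begin{cor}\label{single}
Assume that $r_1,\dots,r_k$ properly entail $r_0$, with $k\geq1$. Then:
\begin{enumerate}[\upshape(a)]
\item a closed set that violates the conclusion violates every premise;
\item a closed set that witnesses some premise, and violates none, witnesses the conclusion;
\item $X_i\subseteq\cls{X_0}$ and $Y_0\subseteq\cls{X_0Y_i}$ for all $i$, and $X_0Y_0\subseteq\cls{X_1Y_1\cdots X_kY_k}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) If $Z$ violates $r_0$, then $w_0(Z)=-\rho$ is the least possible weight. The lemma gives $w_i(Z)=-\rho$ for all $i$.

(b) If $Z$ violates no premise and does not witness $r_0$, then $w_0(Z)\leq0\leq w_i(Z)$ for all $i\geq1$. The lemma gives $w_i(Z)\leq0$, so $Z$ witnesses no premise.

(c) By properness $r_0$ is nontrivial, so $\cls{X_0}$ violates it; by (a), $\cls{X_0}$ includes every $X_i$. The set $\cls{X_0Y_i}$ does not violate $r_i$; by (a), it does not violate $r_0$, so it includes $Y_0$. The set $\cls{X_1Y_1\cdots X_kY_k}$ witnesses every premise; by (b), it includes $X_0Y_0$.
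\end{proof}

\subsection{Entailment from One Premise}

The case $k=1$ is the characterization of closure-based redundancy in \cite[Section~4]{Bal}.

\begin{prop}\label{one}
For nontrivial $r_0$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\B,\{r_1\}\models_\gamma r_0$;
\item $X_1\subseteq\cls{X_0}$ and $X_0Y_0\subseteq\cls{X_1Y_1}$;
\item $\B,\{r_1\}\models r_0$.
\end{enumerate}
\end{prop}

\begin{proof}
An entailment as in (1) is proper, so Corollary~\ref{single}(c) gives (2). From (2) we get $s(X_0)\leq s(X_1)$ and $s(X_0Y_0)\geq s(X_1Y_1)$ in every dataset, whence (3); if $s(X_0)=0$, the confidence of $r_0$ is~$1$ anyway. Clearly (3) implies (1).
\end{proof}

\subsection{Entailment from Two Premises}

We are ready for the main result.

\begin{thm}[Balc\'azar \cite{Bal}]\label{two}
Let $1/2\leq\gamma<1$. The entailment
\[
\B,\{X_1\to Y_1,\;X_2\to Y_2\}\models_\gamma X_0\to Y_0
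\]
holds exactly when at least one of the following is true:
\begin{enumerate}[\upshape(1)]
\item $Y_0\subseteq\cls{X_0}$;
\item $\B,\{X_1\to Y_1\}\models X_0\to Y_0$;
\item $\B,\{X_2\to Y_2\}\models X_0\to Y_0$;
\item these seven inclusions are all satisfied:
\[
\begin{array}{rlrl}
\textup{(i)} & X_1\subseteq\cls{X_0}, & \textup{(ii)} & X_2\subseteq\cls{X_0},\\[3pt]
\textup{(iii)} & X_1\subseteq\cls{X_2Y_2}, & \textup{(iv)} & X_2\subseteq\cls{X_1Y_1},\\[3pt]
\textup{(v)} & X_0\subseteq\cls{X_1Y_1X_2Y_2},\qquad\\[3pt]
\textup{(vi)} & Y_0\subseteq\cls{X_0Y_1}, & \textup{(vii)} & Y_0\subseteq\cls{X_0Y_2}.
\end{array}
\]
\end{enumerate}
\end{thm}

\begin{proof}
We begin with sufficiency, which is immediate for (1), (2), and (3). Under (4), it is enough to check that every closed set $Z$ satisfies
\[
w_1(Z)+w_2(Z)\leq2\,w_0(Z),
\]
since summing over a dataset then gives the entailment. If $Z$ witnesses $r_0$, the right side is $2$ and the inequality is clear. If $Z$ violates $r_0$, it includes $X_1$ and $X_2$ by (i) and (ii), and neither $Y_1$ nor $Y_2$ by (vi) and (vii); both sides are $-2\rho$. If $X_0\not\subseteq Z$, the right side is $0$, and we may assume that $Z$ witnesses one of the premises. Then $Z$ includes the antecedent of the other by (iii) or (iv), and cannot witness it by (v). The left side is thus $1-\rho$, which is at most $0$ because $\gamma\geq1/2$.

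For necessity, choose a minimal subset of the premises that entails $r_0$. If it is empty, we have (1). If it has one element, $r_0$ is nontrivial and Proposition~\ref{one} gives (2) or (3). Otherwise the entailment is proper, and Corollary~\ref{single}(c) gives (i), (ii), (v), (vi), and (vii). If (iii) failed, $\cls{X_2Y_2}$ would witness $r_2$ without violating $r_1$. By Corollary~\ref{single}(b) it would include $\cls{X_0}$, and therefore $X_1$ by (i), a contradiction. The proof of (iv) is symmetric.
\end{proof}

\section{Further Consequences}\label{further}

\subsection{Low and High Thresholds}

Lemma~\ref{repair} and Corollary~\ref{single} place no restriction on $\gamma$ or on the number of premises. They therefore give direct proofs of two results of \cite{AB,ABP}. For $k=2$, the first is the complement to Theorem~\ref{two} found in \cite{Bal}: below $1/2$, only cases (1), (2), and (3) remain.

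\begin{prop}
If $k\geq2$ and $\gamma<1/k$, no entailment from $k$ premises is proper.
\end{prop}

\begin{proof}
Suppose one is, and let $\E$ consist of the $k$ transactions $\cls{X_iY_i}$. By Corollary~\ref{single}(c), $X_i\subseteq\cls{X_0}$. Hence $\cls{X_iY_i}$ does not witness $r_0$, or else $r_i$ alone would entail $r_0$ by Proposition~\ref{one}. Thus $w_0(\E)\leq0$, whereas $w_i(\E)\geq1-(k-1)\rho>0$ for all $i\geq1$. This contradicts Lemma~\ref{repair}.
\end{proof}

The second is their characterization for high thresholds, which we phrase in terms of transactions.

\begin{prop}
Let $k\geq1$ and $\gamma\geq(k-1)/k$. The premises $r_1,\dots,r_k$ entail a nontrivial $r_0$ if and only if some nonempty subset of them has properties {\upshape(a)} and {\upshape(b)} of Corollary~\ref{single}.
\end{prop}

\begin{proof}
Let $\{r_i : i\in L\}$ be such a subset. It suffices to check that $\sum_{i\in L}w_i(Z)\leq|L|\,w_0(Z)$ for closed $Z$. This is clear if $Z$ witnesses $r_0$, and is an equality by (a) if $Z$ violates $r_0$. Otherwise $w_0(Z)=0$ and, by (b), $Z$ witnesses none of these premises or violates one of them. The sum is then at most $\max(0,k-1-\rho)=0$. Conversely, apply Corollary~\ref{single} to a minimal subset that entails $r_0$.
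\end{proof}

\subsection{Optimum-Size Bases}

The minimality theorems of \cite{Bal} need only Proposition~\ref{one}; what follows is the argument of that paper in the language of partial orders. Fix a dataset $\D$, and let $\R$ be the set of nontrivial rules that hold in it. A \emph{basis} is a subset of $\R$ such that every rule of $\R$ is redundant with respect to one of its members. Let $P$ be the set of pairs $(X,Y)$ of closed sets with $X\subsetneq Y$ and $s(Y)\geq\gamma s(X)$. Order it by letting $(X,Y)\preceq(X',Y')$ when $X'\subseteq X$ and $Y\subseteq Y'$.

\begin{cor}
The rules $X\to Y\setminus X$, for $(X,Y)$ maximal in $P$, form a basis of minimum size.
\end{cor}

\begin{proof}
Sending $X\to Y$ to $(\cls X,\cls{XY})$ maps $\R$ onto $P$ and, by Proposition~\ref{one}, turns redundancy into $\preceq$. So a subset of $\R$ is a basis exactly when its image contains every maximal pair.
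\end{proof}

If $(X,Y)\preceq(X',Y')$ in $P$, then $(X',Y)$ and $(X,Y')$ also lie in $P$, since support is antitone. A pair is therefore maximal exactly when one can neither shrink $X$ alone nor enlarge $Y$ alone within $P$. This identifies the basis with the representative rules when $\B$ is empty, and with the basis $\B^\star_\gamma$ of \cite{Bal} when $\B$ axiomatizes the implications true in $\D$.

\section{Discussion}

The seven inclusions of Theorem~\ref{two} express two facts about individual transactions, namely (a) and (b) of Corollary~\ref{single}, and both are instances of Lemma~\ref{repair}. Property (b) is familiar from Adams's logic of conditionals \cite{Adams}, where it is part of the criterion for a set of conditionals to yield another. Padding a dataset with transactions that witness every rule already occurs in the counterexamples of \cite{Bal}. Here the padding is applied to a counterexample supplied by properness, so no confidence has to be estimated and $\gamma$ need not be rational.

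The lemma also has a reading in the framework of \cite{AB,ABP}. There, a proper entailment from $k\geq1$ premises is shown to have positive multipliers $\lambda_i$, adding up to $1$, with $\sum_i\lambda_iw_i\leq w_0$. Lemma~\ref{repair} would follow from that statement. Our point is that the lemma is all that Theorem~\ref{two} requires, and that it can be proved directly, without showing that multipliers exist.

For $k\geq3$ and $1/k\leq\gamma<(k-1)/k$, properties (a) and (b) are still necessary for proper entailment, but we make no claim about their sufficiency. For those thresholds we refer to the linear programming analysis of \cite{ABP}.

\end{document}
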